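# Rigidity of inductive limits and crossed products via Følner projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short common proof of Popa's two rigidity theorems for II₁ factors built from subfactors with spectral gap: virtual rigidity for proper inductive limits, and strong rigidity for crossed products $(N\overline\otimes R)\rtimes\Gamma$ by proper actions of amenable groups. We lift the spectral gap inequality to the basic construction and apply it to an explicit Følner projection. The structure theory of amenable subfactors is not needed.

## 1. Introduction

A von Neumann subalgebra $Q$ of a II₁ factor $M$ is *discrete over* a subalgebra $N$ if the $Q$–$N$ bimodules of finite right dimension span $L^2(M)$. An isomorphism of ambient factors that makes two given subalgebras discrete over one another is a *virtual isomorphism* of the two inclusions.

Popa found in [P12] two settings in which every isomorphism is of this kind. In the first ([P12, Theorem 3.5]), $M$ is the limit of a tower of finite index extensions of $N$, each having spectral gap in $M$ and each equal to its relative bicommutant. In the second ([P12, Theorem 5.1]), $M=(N\overline\otimes R)\rtimes\Gamma$, with $N$ non-Gamma, $R$ hyperfinite and $\Gamma$ an amenable group acting properly. For torsion free $\Gamma$, the factor $M$ then determines the group and, up to amplification and cocycle conjugacy, the action.

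In [P12] the second theorem is reduced to the first. This requires constructing a tower inside the crossed product with the bicommutant property at every level ([P12, Lemma 4.3]). That construction is the deepest part of the proof. It uses symmetric enveloping algebras, local approximation for amenable subfactors and a recursive choice of tunnels.

We show that the bicommutant property is needed only at the bottom of the tower, where it lifts the spectral gap of $Q$ from $M$ to $\langle M,e_N\rangle$. Any finite trace projection that almost commutes with a suitable finite subset of $Q$ is then close to the commutant of $Q$. For an inductive limit we use the projection onto $L^2(N_n)$. For a crossed product we use the projection onto $\bigoplus_{g\in F}u_gL^2(N\otimes M_{2^n}(\mathbb C))$, with $F$ a Følner set. Both theorems thus follow from one statement, Theorem 3.3. The passage from $N$ to $N\vee(N'\cap M)$, which in [P12] requires index estimates for the relative commutants of the tower, becomes a formal property of discreteness (Lemma 3.2). The tower construction itself is bypassed, not reproved.

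The mechanism comes from earlier work. Bannon, Marrakchi and Ozawa showed that a bicommutant condition makes $L^2\langle M,e_N\rangle$ weakly contained in $L^2(M)$, and combined this with co-amenability and fullness ([BMO20, 3.2 and 3.4]). Isono and Marrakchi used the same idea to pass from relative amenability to intertwining for full tensor factors ([IM22, Lemma 5.2]). Our Lemma 2.2 is this idea written as an inequality; the contribution here is its use in place of the tower construction. Lemma 3.2.2° is a variant of [V08, Lemma 3.5], and the estimate in Lemma 4.2 goes back to Jones [J82]. The conjugacy arguments in Section 5 are short versions of those in [IPP08, Lemma 8.4], [P07a] and [OP04, Proposition 12]. The case of trivial groups is due to Popa [P07b].

All these steps are proved below. Besides standard facts on modules and index, the proofs of the two theorems use only the Powers–Størmer inequality and Connes' characterization of non-Gamma factors, both recalled in Section 4. Separability is not assumed; see 4.1 and 5.2 for the meaning of a proper action on a nonseparable factor.

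## 2. Some observations on spectral gap

Throughout, $(M,\tau)$ is a II₁ factor, subalgebras are unital von Neumann subalgebras, and $B^c=B'\cap M$. We write $\mathrm{tr}$ for the trace on $M_n(M)$ with $\mathrm{tr}(1)=n$.

The basic construction $\langle M,e_B\rangle$ is the commutant of the right action of $B$ on $L^2(M)$. It carries the trace $\mathrm{Tr}(xe_By)=\tau(xy)$, with Hilbert norm $\|\cdot\|_{\mathrm{Tr}}$, and $Me_BM$ is total in $L^2\langle M,e_B\rangle$. The trace of a projection is the right $B$-dimension of its range. If $B\subset B_1\subset M$ are II₁ factors with $[B_1:B]<\infty$, then $\mathrm{Tr}(e_{B_1})=[B_1:B]$ and $B_1$ is a finitely generated right $B$-module ([J83], [PP86]).

In a cocycle crossed product $T\rtimes\Gamma$, the canonical unitaries $u_g$ normalize $T$ and satisfy $u_gu_h\in\mathcal U(T)u_{gh}$. The *components* of an element $x$ are $x_g=E_T(xu_g^*)u_g\in Tu_g$. Each map $x\mapsto x_g$ is $T$-bimodular. If $T$ is a factor and the action is free, then $T'\cap(T\rtimes\Gamma)=\mathbb C$.

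*2.1. Definition.* A subalgebra $Q\subset M$ has *spectral gap* if there are a finite set $S\subset\mathcal U(Q)$ and $C>0$ such that
$$\|x-E_{Q^c}(x)\|_2^2\le C\sum_{s\in S}\|[s,x]\|_2^2,\qquad\forall x\in M.$$
This is equivalent to [P12, 2.1]: apply that condition with $\varepsilon=1/2$ to $x-E_{Q^c}(x)$.

**2.2. Lemma.** *Let $Q\subset M$ have spectral gap, with $S,C$ as above, and let $N\subset M$ satisfy $N^{cc}=N$. Then*
$$\|[u,\xi]\|_{\mathrm{Tr}}^2\le 4C\sum_{s\in S}\|[s,\xi]\|_{\mathrm{Tr}}^2,\qquad\forall u\in\mathcal U(Q),\ \forall\xi\in L^2\langle M,e_N\rangle.$$

*Proof.* Given $x_1,\dots,x_k\in M$, consider the closed convex hull of the tuples $(v^*x_iv)_i$, $v\in\mathcal U(N^c)$. Its element of least Hilbert norm is fixed by these conjugations, so its entries lie in $N^{cc}=N$. Since $E_N(v^*xv)=E_N(x)$, this element is $(E_N(x_i))_i$. Hence there is a net of finitely supported probability measures $\mu$ on $\mathcal U(N^c)$ along which $\int v^*xv\,d\mu(v)\to E_N(x)$ in $\|\cdot\|_2$, for all $x\in M$.

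It suffices to treat a finite sum $\xi=\sum_ia_ie_Nb_i$. Substitute $v\in\mathcal U(N^c)$ for $e_N$, obtaining $\xi_v=\sum_ia_ivb_i\in M$. Then
$$\int\|\xi_v\|_2^2\,d\mu=\sum_{i,j}\int\tau(b_i^*v^*a_i^*a_jvb_j)\,d\mu\ \longrightarrow\ \sum_{i,j}\tau(b_i^*E_N(a_i^*a_j)b_j)=\|\xi\|_{\mathrm{Tr}}^2.$$
The same substitution turns $[y,\xi]$ into $[y,\xi_v]$, for any $y\in M$. By 2.1,
$$\|[u,\xi_v]\|_2^2\le4\|\xi_v-E_{Q^c}(\xi_v)\|_2^2\le4C\sum_{s\in S}\|[s,\xi_v]\|_2^2.$$
Integrate against $\mu$ and pass to the limit. $\square$

The next lemma is an explicit form of the co-amenability of $N$ in $M$. The group $\Gamma$ may be trivial, and its action need not preserve the factors $N_n$.

**2.3. Lemma.** *Let $N\subset N_1\subset N_2\subset\cdots\nearrow T$ be II₁ factors with $[N_n:N]<\infty$. Let $M=T\rtimes\Gamma$, for a free cocycle action of an amenable group. Given a finite set $S\subset\mathcal U(M)$ and $\varepsilon>0$, there is a nonzero finite trace projection $f\in\langle M,e_N\rangle$ such that*
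$$\mathrm{Tr}(xf)=\tau(x)\mathrm{Tr}(f),\ \forall x\in M,\qquad\|[s,f]\|_{\mathrm{Tr}}\le\varepsilon\|f\|_{\mathrm{Tr}},\ \forall s\in S.$$

*Proof.* Put $e_n=e_{N_n}$ and $d_n=[N_n:N]$. Since $e_n$ commutes with $N_n$ and $e_nxe_n=E_{N_n}(x)e_n$, uniqueness of the trace on $N_n$ gives $\mathrm{Tr}(xe_n)=d_n\tau(x)$ for $x\in M$. For a nonempty finite set $F\subset\Gamma$, let
$$f=\sum_{g\in F}u_ge_nu_g^*.$$
The summands are mutually orthogonal projections, and $\mathrm{Tr}(xf)=|F|d_n\tau(x)$. For a unitary $s\in M$ with components $s_k$,
$$\frac{\|fsf\|_{\mathrm{Tr}}^2}{\|f\|_{\mathrm{Tr}}^2}=\frac1{|F|}\sum_{g,h\in F}\|E_{N_n}(u_h^*su_g)\|_2^2\ \xrightarrow[n\to\infty]{}\ \sum_{k\in\Gamma}\frac{|kF\cap F|}{|F|}\,\|s_k\|_2^2.$$
Along Følner sets the last sum tends to $\|s\|_2^2=1$. As $\|[s,f]\|_{\mathrm{Tr}}^2=2\|f\|_{\mathrm{Tr}}^2-2\|fsf\|_{\mathrm{Tr}}^2$, it remains to choose first $F$ and then $n$. $\square$

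## 3. Virtual rigidity results

*3.1. Definitions* (cf. [P06, 1.4], [P12, 3.1]). Let $A,B\subset M$ be subalgebras. The projections of $A'\cap\langle M,e_B\rangle$ correspond to the closed $A$–$B$ subbimodules of $L^2(M)$.

1° Let $z(A,B)$ be the supremum of the finite trace projections in $A'\cap\langle M,e_B\rangle$. By spectral calculus, it dominates the support of every positive element of this algebra with finite $\|\cdot\|_{\mathrm{Tr}}$. We say that $A$ is *discrete over* $B$, written $A\ll B$, if $z(A,B)=1$. Equivalently, $\mathrm{Tr}$ is semifinite on $A'\cap\langle M,e_B\rangle$.

A right $B$-module of finite dimension becomes finitely generated after cutting by central projections of $B$ arbitrarily close to $1$. So the range of $z(A,B)$ is also the closed span of the $A$–$B$ subbimodules that are finitely generated as right Hilbert $B$-modules.

2° Such a bimodule $K$ is isomorphic to $p(\mathbb C^n\otimes L^2(B))$, with $A$ acting through a unital $*$-homomorphism $\psi:A\to pM_n(B)p$. Its right dimension is $\mathrm{tr}(p)$, and it is irreducible iff $\psi(A)'\cap pM_n(B)p=\mathbb Cp$. The vectors of $K$ corresponding to the columns of $p$ form a row $\xi=(\xi_1,\dots,\xi_n)$ with
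$$K=\overline{\textstyle\sum_j\xi_jB},\qquad a\xi=\xi\psi(a),\ \forall a\in A.$$
The partial isometry $v\in M_{1,n}(M)$ in the polar decomposition of $\xi$ also satisfies $av=v\psi(a)$.

3° An isomorphism $\Delta:M\simeq P$ is a *virtual isomorphism* of $A\subset M$ and $B\subset P$ if $\Delta(A)\ll B$ and $B\ll\Delta(A)$.

If $A\ll B$ and $B\ll A$ inside $M$, then the right and left dimensions are both semifinite on $A'\cap\langle M,e_B\rangle$. Cutting down twice, we see that every nonzero $A$–$B$ subbimodule contains a nonzero one of *finite index*, i.e. with both dimensions finite. By maximality, $L^2(M)$ is a direct sum of such bimodules. When $A,B$ are II₁ factors, each of these is a finite sum of irreducible bimodules, because a finite index subfactor has finite dimensional relative commutant ([J83]).

**3.2. Lemma.** *The following hold for arbitrary subalgebras of $M$.*

*1° If $A_0\subset A\ll B\subset B_1$, then $A_0\ll B_1$.*

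*2° If $A\ll B$, then $B^c\ll A^c$.*

*3° If $A_1,A_2$ commute and are both discrete over $B$, then $A_1\vee A_2\ll B$.*

*4° If $A,B$ are discrete over one another, then so are $A\vee A^c$ and $B\vee B^c$.*

*Proof.* 1° Replace each bimodule $\overline{\sum_j\xi_jB}$ by $\overline{\sum_j\xi_jB_1}$.

2° Take $K,\psi,\xi$ as in 3.1.2° and put
$$X=\{\eta\in\mathbb C^n\otimes L^2(M)\mid\psi(a)\eta=\eta a,\ \forall a\in A\}.$$
This is a $B^c$–$A^c$ bimodule containing $\xi^*$. Choose a maximal family of nonzero partial isometries $w_k\in X$ with orthogonal ranges. For $\eta\in X$, the vector $(1-\sum_kw_kw_k^*)\eta\in X$ vanishes, since otherwise its polar part would enlarge the family. Also $w_k^*\eta\in L^2(A^c)$. Thus $X=\bigoplus_kw_kL^2(A^c)$, and its right dimension is
$$\sum_k\tau(w_k^*w_k)=\sum_k\mathrm{tr}(w_kw_k^*)\le n.$$
For $b\in B$, the map $X\ni\eta\mapsto b\eta_j\in L^2(M)$ is bounded and $B^c$–$A^c$ bimodular. The closure of its range therefore has finite right dimension, and it contains $b\xi_j^*$. So $K^*$ lies in the range of $z(B^c,A^c)$. Since $A\ll B$, the spaces $K^*$ span $L^2(M)$.

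3° Semifiniteness gives a normal $\mathrm{Tr}$-preserving conditional expectation $E$ of $\langle M,e_B\rangle$ onto $A_1'\cap\langle M,e_B\rangle$. Its range contains $A_2$, so $E$ is $A_2$-bimodular. Take finite trace projections $p_i\nearrow1$ commuting with $A_2$. The positive elements $E(p_i)$ have finite trace, commute with $A_1\vee A_2$ and increase to $1$.

4° We have $A\ll B$ and, by 2°, $A^c\ll B^c$. By 1° and 3°, $A\vee A^c\ll B\vee B^c$. Now exchange $A$ and $B$. $\square$

**3.3. Theorem.** *Let $N\subset M=T\rtimes\Gamma$ be as in Lemma 2.3. Assume that the unitaries $u_g$ normalize $N$ and that $N^{cc}=N$. Then every subalgebra $Q$ with spectral gap in $M$ is discrete over $N$.*

*Proof.* Put $z=z(Q,N)$. If a $Q$–$N$ bimodule $K\subset L^2(M)$ is finitely generated over $N$, then so are $\overline{\mathrm{sp}}\,KN_n$, $Ku_g$ and $Ku_g^*$. Hence $z$ commutes with the right action of $M$, that is, $z\in M$.

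Let $\varepsilon>0$. By Lemma 2.2, the projection $f$ of Lemma 2.3 can be chosen so that
$$\|ufu^*-f\|_{\mathrm{Tr}}\le\varepsilon\|f\|_{\mathrm{Tr}},\qquad\forall u\in\mathcal U(Q).$$
Let $a$ be the element of least $\|\cdot\|_{\mathrm{Tr}}$ in the closed convex hull of the $ufu^*$. It is a positive contraction commuting with $Q$, so $za=a$. Also $\|f-a\|_{\mathrm{Tr}}\le\varepsilon\|f\|_{\mathrm{Tr}}$. Therefore
$$\tau(1-z)\mathrm{Tr}(f)=\|(1-z)f\|_{\mathrm{Tr}}^2=\|(1-z)(f-a)\|_{\mathrm{Tr}}^2\le\varepsilon^2\mathrm{Tr}(f).$$
As $\varepsilon$ is arbitrary, $z=1$. $\square$

*3.4. Definition* ([P12, 3.4]). An inclusion of II₁ factors $N\subset M$ is called *proper* when $M$ is the limit of a tower of factors $N\subset N_1\subset N_2\subset\cdots$ in which every $N_n$ has finite index over $N$, has spectral gap in $M$, and satisfies $N_n^{cc}=N_n$.

**3.5. Theorem** ([P12, 3.5]). *If $N\subset M$ and $Q\subset P$ are proper, then every isomorphism $\Delta:M\simeq P$ is a virtual isomorphism of these inclusions. It is also a virtual isomorphism of $N\vee(N'\cap M)\subset M$ and $Q\vee(Q'\cap P)\subset P$.*

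*Proof.* Identify $M$ with $P$, and let $(N_n)$, $(Q_n)$ be the two towers. Theorem 3.3, with $\Gamma$ trivial and $N_1$ at the bottom of the tower, gives $Q_1\ll N_1$. Since $Q\subset Q_1$ and $N_1$ is finitely generated over $N$, we get $Q\ll N$. By symmetry $N\ll Q$, and Lemma 3.2.4° gives the second assertion. $\square$

## 4. Spectral gap for proper actions

*4.1. Definitions.* Let $N$ be a non-Gamma II₁ factor, $R$ the hyperfinite II₁ factor and $T=N\overline\otimes R$.

1° A cocycle action $\sigma$ of a countable group $\Gamma$ on $T$ is *proper* if $\sigma_g=\theta_g\otimes\rho_g$, where $\theta_g\in\mathrm{Aut}(N)$ and $\rho_g\in\mathrm{Aut}(R)$ are both outer for $g\ne e$, and $\theta(\Gamma)$ is discrete in $\mathrm{Out}(N)$.

In [P12, 4.1] the last condition is phrased as closedness of $\theta(\Gamma)$. For separable $N$ the two are equivalent by Baire's theorem, since $\mathrm{Out}(N)$ is then Polish ([C74]). For nonseparable $N$ the condition must be read as discreteness, since Remark 5.2 shows that Theorem 5.1 fails otherwise.

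2° Let $p\in M_n(N)$ and $r\in M_m(R)$ be projections of traces $t$ and $1/t$. Let $w$ be a row over $T$ with $ww^*=1$ and $w^*w=p\otimes r$. The map $x\mapsto w^*xw$ identifies $T$ with
$$N^t\overline\otimes R^{1/t}=pM_n(N)p\ \overline\otimes\ rM_m(R)r.$$
We call this a *splitting* of $T$. The amplified kernel is $\theta^t_g=\mathrm{Ad}(a_g)\circ\theta_g$, where $a_g\in M_n(N)$ is a partial isometry from $\theta_g(p)$ to $p$. Likewise $\rho_g^{1/t}=\mathrm{Ad}(b_g)\circ\rho_g$. Under the identification, $\theta^t_g\otimes\rho^{1/t}_g$ is the inner perturbation of $\sigma_g$ by the unitary $w(a_g\otimes b_g)\sigma_g(w)^*$.

We use two classical results. By Connes' theorem ([C76, 2.1]), a non-Gamma II₁ factor has spectral gap in itself. The Powers–Størmer inequality (see [C76]) states that $\|a-b\|_2^2\le\|a^2-b^2\|_1$ for positive $a,b$.

**4.2. Lemma.** *If $\sigma$ is proper and $M=T\rtimes_\sigma\Gamma$, then $N^c=R$, $R^c=N$, and $N$ has spectral gap in $M$.*

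*Proof.* Let $x\in R^c$ have components $y_gu_g$, with $y_g\in T$. Then $ry_g=y_g\rho_g(r)$ for all $r\in R$. The slices $(\omega\otimes\mathrm{id})(y_g)\in R$, $\omega\in N_*$, satisfy the same relation. So they vanish for $g\neq e$ and are scalars for $g=e$. This gives $R^c=N$.

We claim that there are a finite set $S\subset\mathcal U(N)$ and $c>0$ with
$$\sum_{s\in S}\|sx-x\theta_g(s)\|_2^2\ge c\|x\|_2^2,\qquad\forall x\in N,\ \forall g\ne e.\tag{4.2.1}$$
Otherwise there are nets $g_i\ne e$ and $x_i\in N$ with $\|x_i\|_2=1$ and $\|ux_i-x_i\theta_{g_i}(u)\|_2\to0$ for all $u\in\mathcal U(N)$. Write $x_i=a_iw_i$, with $a_i\ge0$ and $w_i$ unitary. As $a_i^2=x_ix_i^*$, we have
$$\|ua_iu^*-a_i\|_2^2\le\|ua_i^2u^*-a_i^2\|_1\le2\|ux_i-x_i\theta_{g_i}(u)\|_2\to0.$$
By Connes' theorem, $\|a_i-\tau(a_i)\|_2\to0$. Since $a_i\ge 0$ and $\|a_i\|_2=1$, this gives $\|x_i-w_i\|_2=\|a_i-1\|_2\to0$. Hence $\mathrm{Ad}(w_i)\circ\theta_{g_i}\to\mathrm{id}$, which contradicts discreteness and proves the claim.

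The conjugation representation of $\mathcal U(N)$ on $L^2(M)\ominus L^2(R)$ is a multiple of
$$(L^2(N)\ominus\mathbb C)\oplus\bigoplus_{g\ne e}L^2(N)u_g.$$
Apply Connes' theorem to the first summand and (4.2.1) to the others. After enlarging $S$ and decreasing $c$, we get $\sum_{s\in S}\|[s,\xi]\|_2^2\ge c\|\xi\|_2^2$ for all $\xi\perp L^2(R)$. This proves both $N^c=R$ and the spectral gap. $\square$

## 5. Strong rigidity for crossed products by proper actions

**5.1. Theorem** ([P12, 5.1]). *For $i=0,1$, let $\sigma_i=\theta_i\otimes\rho_i$ be a proper cocycle action of a countable amenable group $\Gamma_i$ on $T_i=N_i\overline\otimes R_i$. Put $M_i=T_i\rtimes\Gamma_i$, with canonical unitaries $u^i_g$. Then every isomorphism $\Delta:M_0\simeq M_1$ is a virtual isomorphism of $T_0\subset M_0$ and $T_1\subset M_1$.*

*Suppose moreover that both groups are torsion free. Then there are $u\in\mathcal U(M_1)$, a splitting $T_1=N_1^t\overline\otimes R_1^{1/t}$, an isomorphism $\delta:\Gamma_0\simeq\Gamma_1$ and unitaries $v_h\in T_1$, $h\in\Gamma_1$, such that $\Delta'=\mathrm{Ad}(u)\circ\Delta$ satisfies:*

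*(a) $\Delta'(N_0)=N_1^t$ and $\Delta'(R_0)=R_1^{1/t}$;*

*(b) $\Delta'(xu^0_g)=\Delta'(x)v_{\delta(g)}u^1_{\delta(g)}$ for all $x\in T_0$, $g\in\Gamma_0$.*

*In particular, $\Delta'$ is an outer conjugacy of the kernels $(\Gamma_0,\theta_0)$ and $(\Gamma_1,\theta_1^t)$.*

*Proof.* Identify $M_0=M_1=M$ through $\Delta$.

*Step 1: virtual isomorphism.* Write $R_i$ as a limit of matrix algebras, so that $N_i\otimes M_{2^n}(\mathbb C)\nearrow T_i$. By Lemma 4.2, Theorem 3.3 applies and gives $N_0\ll N_1$ and $N_1\ll N_0$. Since $T_i=N_i\vee N_i^c$, Lemma 3.2.4° proves the first assertion.

From now on the groups are torsion free.

*Step 2: $T_0$ and $T_1$ are unitarily conjugate.* By 3.1.3° there is an irreducible $T_0$–$T_1$ bimodule $K\subset L^2(M)$ of finite index. Take $p,\psi,v$ as in 3.1.2° and put $D=\psi(T_0)'\cap pM_n(M)p$. Since $vDv^*\subset T_0^c=\mathbb C$, we have $vv^*=1$, and $v^*v$ is a minimal projection of $D$. So the finite algebra $D$ has a matrix algebra as a direct summand. In particular, each unitary of $D$ has an eigenvalue.

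Let $x\in D$. Its components $x_h$, $h\in\Gamma_1$, taken entrywise, lie in $D$ by bimodularity. By irreducibility, $x_h^*x_h\in D\cap M_n(T_1)=\mathbb Cp$. Suppose $x_h\ne0$ for some $h\ne e$. Then $x_h$ is a multiple of a unitary $y\in D$, and the entries of $y^k$ lie in $T_1u^1_{h^k}$. As $h$ has infinite order, $\mathrm{tr}(y^k)=0$ for all $k\ne0$. So $y$ is a Haar unitary and has no eigenvalue, a contradiction.

Thus $D=\mathbb Cp$, whence $p=v^*v$ and $K$ has right dimension $\mathrm{tr}(p)=\tau(vv^*)=1$. The same argument applied to $K^*$ shows that $K$ has left dimension $1$. We may therefore take $n=1$ and $p=1$. Then $v$ is a unitary, and $v^*T_0v=\psi(T_0)$ is a subfactor of $T_1$ whose index is the left dimension of $K$. So $v^*T_0v=T_1$. Put $u=v^*$ and identify $M_0$ with $M_1$ through $\Delta'$ instead, so that $T_0=T_1=T$.

*Step 3: proof of (a).* Step 1 applies to $\Delta'$ as well. By 3.1.3°, the $N_0$–$N_1$ bimodule $L^2(T)$ contains an irreducible bimodule of finite index. Take the corresponding $\psi:N_0\to pM_n(N_1)p$ and $v\in M_{1,n}(T)$.

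Consider the $N_0$–$T$ bimodules $L^2(T)$ and $H=p(\mathbb C^n\otimes L^2(T))$, with $N_0$ acting on $H$ through $\psi$. Their endomorphism algebras are the II₁ factors
$$N_0'\cap T=R_0\qquad\text{and}\qquad\psi(N_0)'\cap pM_n(T)p=p\otimes R_1.$$
Left multiplication by $v$ is a nonzero bimodule map $H\to L^2(T)$. So the endomorphism algebra of $L^2(T)\oplus H$ is itself a II₁ factor. By comparison of projections, $L^2(T)\simeq rH^{\oplus m}$ for some $m$ and some projection $r\in M_m(R_1)$.

This isomorphism is right $T$-linear, so it is left multiplication by $w^*$, for a row $w$ over $T$ with
$$ww^*=1,\qquad w^*w=p\otimes r,\qquad w^*aw=\psi(a)\otimes r,\ \forall a\in N_0.$$
In the splitting defined by $w$, with $t=\mathrm{tr}(p)$, the algebra $N_0$ is therefore an irreducible subfactor of $N_1^t$. Taking relative commutants in $T$ gives $R_0=R_1^{1/t}$, and taking them again gives $N_0=N_1^t$.

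*Step 4: proof of (b).* Let $y\in\mathcal U(M)$ normalize $T$. In either crossed product decomposition, its components satisfy $y_hx=(yxy^*)y_h$ for $x\in T$. So $y^*y_h\in T^c=\mathbb C$, and $y$ has exactly one nonzero component. Hence, for $i=0,1$, the map $g\mapsto u^i_g\,\mathcal U(T)$ is an isomorphism of $\Gamma_i$ onto the normalizer of $T$ modulo $\mathcal U(T)$. Comparing the two isomorphisms gives $\delta$ and unitaries $v_h\in T$ with $u^0_g=v_{\delta(g)}u^1_{\delta(g)}$. This is (b).

Finally, by (a), (b) and 4.1.2°, the automorphisms $\theta_0(g)\otimes\rho_0(g)$ and $\theta_1^t(\delta(g))\otimes\rho_1^{1/t}(\delta(g))$ agree in $\mathrm{Out}(T)$. A tensor product of automorphisms of factors is inner only if both are, by the slicing argument in Lemma 4.2. So $\theta_0(g)=\theta_1^t(\delta(g))$ in $\mathrm{Out}(N_1^t)$. $\square$

**5.2. Remark.** The following example plays no role in the proofs. It justifies the convention in 4.1.1°: for nonseparable $N$, closedness of $\theta(\Gamma)$ does not suffice in Theorem 5.1.

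Let $\Gamma$ be the group of finite subsets of $\{1,2,\dots\}$ under symmetric difference. Put $t_n=1/(2\sqrt n)$, and let $\mathcal I$ consist of all sets $I$ with $\sum_{n\in I}t_n<\infty$. Let $N$ be the factor of the free group on generators $a$, $b$ and $x_{I,k}$, where $I\in\mathcal I$ and $k\subset I$ is finite. Let $\theta_g$ fix $a,b$ and send $x_{I,k}$ to $x_{I,k\triangle(g\cap I)}$. The Murray–von Neumann inequality ([MvN43])
$$\|y-\tau(y)\|_2\le14\max(\|[y,a]\|_2,\|[y,b]\|_2),\qquad y\in N,$$
shows that $N$ is non-Gamma and that $\theta_g$ is outer for $g\neq e$.

To see that $\theta(\Gamma)$ is closed in $\mathrm{Out}(N)$, suppose that a net $\mathrm{Ad}(y_i)\circ\theta_{g_i}$ converges to $\beta$. Evaluating at $a,b$ and using the inequality, we see that the $y_i$ converge modulo scalars to a unitary $y$. So $\theta_{g_i}$ converges, and $g_i\cap I$ is eventually constant for each $I\in\mathcal I$. The pointwise limit $g$ of the sets $g_i$ thus meets each $I\in\mathcal I$ in a finite set. Every infinite set contains an infinite member of $\mathcal I$, so $g$ is finite and $\beta=\mathrm{Ad}(y)\circ\theta_g$.

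Write $R$ as an infinite tensor product of copies of itself. Let $\rho_{\{n\}}$ act on the $n$-th copy by an outer involution that changes the sign of some unitary $r_n$. In $M=T\rtimes_{\theta\otimes\rho}\Gamma$, consider the commuting unitaries $w_n=\exp(it_nu_{\{n\}})$. The generator $x_{I,k}$ commutes with $w_n$ for $n\notin I$, while $\sum_{n\in I}\|w_n-1\|<\infty$. Each copy of $R$ commutes with all but one of the $w_n$, and $a,b,u_g$ commute with all of them. Hence the automorphisms $\mathrm{Ad}(w_1\cdots w_n)$ and their inverses converge pointwise, and define $\alpha\in\mathrm{Aut}(M)$. Put
$$z_n=\alpha(r_1\cdots r_n)=\prod_{k\le n}\big(\cos2t_k+i\sin2t_k\,u_{\{k\}}\big)\;r_1\cdots r_n.$$
Since $\sum_k t_k^2=\infty$, each component of the unitary $z_n\in\alpha(T)$ tends to $0$. So $\|E_T(xz_nx')\|_2\to0$ for all $x,x'\in M$, and $\mathrm{Ad}(z_n)\to0$ weakly on $L^2\langle M,e_T\rangle$. Consequently $z(\alpha(T),T)=0$, and $\alpha$ is not a virtual isomorphism of $T\subset M$ with itself.
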